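# How well can causal physics imitate the pre-hot epoch?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The evidence for an epoch preceding the hot Big Bang rests on causality. Yet causal sources do produce superhorizon modes, and can produce acoustic peaks. We determine how closely they can imitate adiabatic primordial perturbations. At conformal time $\eta$, the relative entropy per unit volume between any causal perturbation field and the Gaussian adiabatic one is at least $(4-n_s)^2(6-n_s)^2/[1536\pi(\eta-r_s)^3]$, where $n_s$ is the spectral index and $r_s$ is the sound horizon. The bound assumes neither Gaussianity, isotropy nor scaling of the source. It is attained by exactly one spectrum, and we construct a causal source that generates it. We then extend the bound to a finite range of wavenumbers and give a single statistical test with asymptotically optimal error exponent. Finally, we discuss gravity waves and the duration of the pre-hot epoch.

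## 1 Introduction

Cosmological perturbations are our main source of information on what happened before the Universe became hot. In Rubakov's lectures [1], the existence of a pre-hot epoch is inferred from two of their properties. There are perturbations whose wavelengths exceed the horizon at recombination, and the sound waves in the plasma oscillate with a definite phase.

Neither property is by itself forbidden by causality, which restricts correlation functions in position space. In momentum space, the known consequence is an asymptotic law: the density spectrum falls as $k^4$ at small $k$ [2]. Its counterparts for tensor and curvature perturbations have been discussed recently in Refs. [3, 4]. Robinson and Wandelt [5] found how far this fall-off can be postponed within one scheme of displacing matter. As for the phase, Turok [6] constructed a causal source that closely reproduces the inflationary temperature peaks; see also Ref. [7].

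The standard answer to such sources is the test of Spergel and Zaldarriaga [8], extended to tensor modes in Ref. [9]: polarization produced at recombination cannot be correlated beyond the horizon. Indeed, Turok's expanding shells fail to fit the polarization data unless they are superluminal [10]. The maximum range of correlations has also been studied by fitting spectra with a prescribed cut-off [11].

Thus, there are asymptotic laws, null tests and fits of particular models. To our knowledge, it has not been determined how good the *best* causal model is. We solve this problem for the three-dimensional perturbation field in linear theory, with the standard idealized transfer functions. The answer is the sharp inequality
$$
D\;\ge\;D_*=\frac{p^2(p+2)^2}{1536\,\pi\,(\eta-r_s)^3}\;,\qquad p=4-n_s\;,
\tag{1}
$$
where $D$ is the relative entropy per unit comoving volume. Both arguments of Ref. [1] are contained in this formula. The numerator is the cost of imitating the primordial power law. The need to imitate the acoustic oscillations reduces the available horizon from $\eta$ to $\eta-r_s$.

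Our method borrows from the maximum-entropy extension problem in one dimension [12], from the geometry of relative entropy [13], and from sum rules for Schrödinger operators [14]. The derivations are self-contained, apart from textbook facts about entire functions, Bessel functions and hypothesis testing [15–17].

We set up the problem in Section 2 and derive Eq. (1) in Section 3. Section 4 deals with a finite range of wavenumbers, and Section 5 with the consequences and limitations.

## 2 Causal perturbations: preliminaries

### 2.1 Correlations and the horizon

We consider a spatially flat Universe and count conformal time $\eta$ from the beginning of its evolution. A model is called *causal* if its local perturbations have zero mean, are statistically homogeneous, and are uncorrelated at separations exceeding $2\eta$. The correlators may be tempered distributions, and the sources may be active at all times. Long-range correlations in the initial state, including the tails of vacuum correlators, are excluded by this definition.

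We study a scalar perturbation of the form
$$
\zeta({\bf k})=\hat k_i\hat k_j\,t_{ij}({\bf k})\;,
\tag{2}
$$
where $t_{ij}$ is a local field. Any local scalar is of this form, with $t_{ij}\propto\delta_{ij}$.

So is the comoving curvature perturbation $\mathcal R$. Indeed, in the synchronous gauge used for causal sources [6], the metric perturbation $h_{ij}$ is local, and
$$
\mathcal R=\psi+\frac{\mathcal H\,\psi'}{\mathcal H^2-\mathcal H'}\;,\qquad
\psi=\frac14\,\hat k_i\hat k_j\,(h_{ij}-\delta_{ij}h_{ll})\;,
\tag{3}
$$
where $\mathcal H=a'/a$.

Let $P_{ij,lm}({\bf k})$ be the power spectrum of $t_{ij}$. The direction-averaged spectrum of $\zeta$ is
$$
Q(k)=\int\frac{d\Omega_{\bf n}}{4\pi}\,n_in_jn_ln_m\,P_{ij,lm}(k{\bf n})\;.
$$
By the Paley–Wiener–Schwartz theorem [15], a distribution is supported in a ball of radius $R$ if and only if its Fourier transform is entire and bounded by a polynomial times $e^{R|{\rm Im}\,{\bf k}|}$. Hence, $Q$ is even, entire and non-negative on the real axis, and
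$$
|Q(k)|\le C(1+|k|)^{N}e^{2\eta|{\rm Im}\,k|}
\tag{4}
$$
for some $C$ and $N$. We call any function with these properties a *causal spectrum*. Hereafter $C$ denotes constants whose values may change from line to line.

### 2.2 What has to be imitated

The target is a Gaussian field with spectrum
$$
W(k)=A\,k^{-p}\,T^2(k)\;,\qquad p>-2\;.
\tag{5}
$$
For curvature perturbations, $p=4-n_s$. We consider three transfer functions.

1. $T=1$, with $r_s=0$. This is the primordial field itself.
2. $T=\sin(kr_s)/(kr_s)$, with $r_s=\eta/\sqrt3$. This is exact for $\mathcal R$ in a Universe filled with a perfect radiation fluid.
3. $T=\cos(kr_s)$. This is the approximation used in Ref. [1] for the plasma at recombination.

In all cases $T$ is even and entire, $T(0)=1$, all its zeros are real, and
$$
\frac{e^{r_s|{\rm Im}\,k|}}{C(1+|k|)}\le|T(k)|\le C\,e^{r_s|{\rm Im}\,k|}\;.
\tag{6}
$$
The lower bound holds outside small disjoint discs of fixed radius centred at the zeros. These are the only properties of $T$ that our bounds use.

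### 2.3 Measure of the mismatch

Consider the modes with $0<k\le K$ in a large periodic box of volume $V$. We compare the two models by the relative entropy, i.e., the log-likelihood ratio of the causal model to the target, averaged in the causal model.

The average of the logarithm of the Gaussian target density depends only on the variances $Q({\bf k})$ of the modes. At given variances, the entropy of the causal distribution is largest for independent Gaussian modes. So, for *any* statistics, the relative entropy is at least
$$
\frac12\sum_{\bf k}\phi\!\left(\frac{Q({\bf k})}{W(k)}\right),\qquad \phi(v)=v-1-\ln v\ge0\;.
$$
We divide by $V$, let $V\to\infty$ using Fatou's lemma, and average over directions using the convexity of $\phi$. The relative entropy per unit volume is then at least
$$
D_K[Q]=\frac1{4\pi^2}\int_0^K dk\,k^2\,\phi\!\left(\frac{Q(k)}{W(k)}\right).
\tag{7}
$$
For an isotropic Gaussian field, Eq. (7) is the usual spectral formula for the relative entropy. We write $D=D_\infty$. Our task is to minimize $D$ over all causal spectra.

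## 3 The best causal imitation

### 3.1 Acoustic oscillations use up the horizon

Let us assume that $b\equiv\eta-r_s>0$ and introduce
$$
x=kb\;,\qquad q(x)=\frac{Q(k)}{A\,b^p\,T^2(k)}\;,\qquad v(x)=x^pq(x)=\frac{Q}{W}\;.
$$
Then
$$
D[Q]=\frac{1}{4\pi^2b^3}\int_0^\infty dx\,x^2\phi(v)\;.
\tag{8}
$$

Suppose that $D[Q]$ is finite. Since $v\le2\phi(v)+2\ln2$, the function $q$ is locally integrable at $x>0$. Being meromorphic, it has no poles there. It is even and regular at the origin, and $T$ has no complex zeros, so $q$ is entire.

Equations (4) and (6) give, for some $M\ge1$ and $N\ge2$,
$$
|q(x)|\le M(1+|x|)^N e^{2|{\rm Im}\,x|}
\tag{9}
$$
outside the discs. By the maximum principle, the same holds inside them, with a larger $M$. So, a causal model must reproduce the zeros of the acoustic pattern, and only the range $2b$ is left for imitating the power law.

### 3.2 A trial spectrum

Let $\mu=(p+1)/2$ and
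$$
S(x)=\sqrt{\frac{\pi x}{2}}\,J_\mu(x)\;,\qquad u(x)=S^2+S'^{\,2}\;.
\tag{10}
$$
The function $S$ obeys
$$
S''=\left(\frac g{x^2}-1\right)S\;,\qquad g=\mu^2-\frac14=\frac{p(p+2)}4\;.
\tag{11}
$$
It equals $x^{p/2+1}$ times an even entire function that is positive at the origin. Therefore, $u=x^pq_*(x)$, where $q_*$ is even, entire and strictly positive on the real axis. The asymptotics of Bessel functions show that $q_*$ obeys Eq. (9) with $N=2$. Thus,
$$
Q_*(k)=W(k)\,u(kb)
\tag{12}
$$
is a causal spectrum. We will show that it is the best one.

*Question.* Show that $u=1+x^{-2}\cos2x-x^{-3}\sin2x+x^{-4}\sin^2x$ for $p=2$, and that $Q_*(0)=25\pi Ab^3/512$ for $n_s=1$.

### 3.3 An auxiliary function

In the quadrant ${\rm Re}\,x\ge0$, ${\rm Im}\,x\ge0$, $x\neq0$, we define
$$
H(x)=\sqrt{\frac{\pi x}{2}}\,H^{(1)}_\mu(x)\;,\qquad
G(x)=\frac{H'-iH}{S'-iS}\;.
$$
We need four properties of $G$.

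First, *$G$ has no poles in the quadrant*. Suppose that the denominator vanishes at a point with ${\rm Re}\,x>0$, and set $f(t)=S(xt)$. Then $f'(1)=ixf(1)$, while Eq. (11) gives
$$
\frac{d}{dt}\,{\rm Im}(f'\bar f)=-{\rm Im}(x^2)\,|f|^2\;.
$$
Near $t=0$ we have ${\rm Im}(f'\bar f)=O(t^{p+3})$. Integrating from 0 to 1, we obtain
$$
{\rm Re}\,x\left(|f(1)|^2+2\,{\rm Im}\,x\int_0^1|f|^2dt\right)=0\;.
$$
Hence $f(1)=f'(1)=0$, which is impossible for a non-zero solution.

On the imaginary axis, $S(iy)=e^{i\pi(p+2)/4}s(y)$, where $s=\sqrt{\pi y/2}\,I_\mu(y)$. The denominator is proportional to $s'+s$. For $p>-2$, all terms in the power series of $s$ and $s'$ are positive, so it does not vanish there either.

Second, *on the positive real axis*
$$
{\rm Re}\,G=1-\frac1u\equiv w(x)\;.
\tag{13}
$$
Indeed, ${\rm Re}\,H=S$, and the Wronskian is $SH'-S'H=i$. So, $(H'-iH)(S'+iS)=H'S'+HS-1$ has real part $u-1$, while $|S'-iS|^2=u$.

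Third, *$x^{p+2}G(x)$ is real on the imaginary axis and vanishes at the origin*. We have $H(iy)=e^{-i\pi(p+2)/4}\sqrt{2y/\pi}\,K_\mu(y)$. Thus, $G(iy)$ is $e^{-i\pi(p+2)/2}$ times a real function, and this phase cancels that of $x^{p+2}$. Near the origin, $x^{p+2}G=O(|x|^{1+\mu-|\mu|}\ln|x|)$, which tends to zero because $\mu>-1/2$.

Fourth, *$G$ decays at infinity*. With $\theta=x-\pi(p+2)/4$, Hankel's expansions [16] give, uniformly in the quadrant,
$$
H'-iH=e^{i\theta}\left[-\frac{ig}{2x^2}+O(x^{-3})\right],\qquad
S'-iS=-ie^{-i\theta}\left[1+O(x^{-1})\right].
$$
Therefore,
$$
G=e^{2i\theta}\left[\frac{g}{2x^2}+O(x^{-3})\right].
\tag{14}
$$
In particular, $w$ and $u-1$ are $O(x^{-2})$ on the real axis.

### 3.4 The trial spectrum is optimal

We start from the algebraic identity
$$
\phi(v)=\phi(u)+\phi(v/u)+w\,(v-u)\;.
\tag{15}
$$
Let us show that for any causal spectrum with finite $D$,
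$$
\int_0^\infty dx\,x^2\,w\,(v-u)=0\;.
\tag{16}
$$

We first check that $x^2G\,(v-u)=x^{p+2}G\,(q-q_*)$ is absolutely integrable. It is bounded at $x\le1$. At $x\ge1$, the factor $x^2G$ is bounded and $u-1$ is integrable. The function $v-1$ is integrable there too, since $|v-1|\le C(\sqrt{\phi(v)}+\phi(v))$ and
$$
\left(\int_1^\infty\sqrt{\phi(v)}\,dx\right)^2\le\int_1^\infty x^2\phi(v)\,dx\int_1^\infty\frac{dx}{x^2}<\infty\;.
$$

Now take $\epsilon>0$ and an integer $j>N+p+1$, and consider
$$
x^{p+2}G(x)\,\frac{q(x)-q_*(x)}{(1-i\epsilon x)^{j}}\;.
$$
This function is analytic in the quadrant. The exponential growth in Eq. (9) is cancelled by the decay in Eq. (14), so it is $O(|x|^{N+p-j})$ at infinity. We can therefore rotate the integration contour from the positive real axis to the imaginary one.

There the function is real, because $q$ and $q_*$ are even and real on the real axis. Hence, the integral is purely imaginary. We take its real part and let $\epsilon\to0$ by dominated convergence. In view of Eq. (13), this gives Eq. (16).

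Integrating Eq. (15), we find
$$
D[Q]=D[Q_*]+\frac1{4\pi^2}\int_0^\infty dk\,k^2\,\phi\!\left(\frac{Q}{Q_*}\right).
\tag{17}
$$
The last term is positive unless $Q=Q_*$.

### 3.5 The value of the minimum

It remains to calculate $I=\int_0^\infty x^2\phi(u)\,dx$. Equation (11) gives $u'=2gSS'/x^2$. Also, $\phi'(u)=w$, and $x^3\phi(u)$ vanishes at both ends. Integration by parts yields
$$
I=-\frac{2g}{3}\lim_{X\to\infty}{\rm Re}\int_0^X dx\;x\,SS'\,G\;.
$$

The product $xSS'$ is $x^{p+2}$ times a real even entire function. So, the integrand is again real on the imaginary axis, and that axis does not contribute to the real part.

This time the large arc does contribute. We have
$$
SS'=\frac i4\left(e^{2i\theta}-e^{-2i\theta}\right)+O\!\left(\frac{e^{2\,{\rm Im}\,x}}{|x|}\right),
\qquad
xSS'G=\frac{ig}{8x}\left(e^{4i\theta}-1\right)+O(x^{-2})\;.
$$
On the arc from $X$ to $iX$, the term with $e^{4i\theta}$ drops out as $X\to\infty$. The remaining term gives $(-ig/8)(i\pi/2)=\pi g/16$. By Cauchy's theorem, the real part of the integral along the real axis tends to $-\pi g/16$. Hence,
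$$
I=\frac{\pi g^2}{24}\;,\qquad D[Q_*]=\frac{g^2}{96\pi b^3}=D_*\;.
\tag{18}
$$

We arrive at our main result:

*Let the target be given by Eq. (5), with $p>-2$ and $r_s<\eta$. Then every causal spectrum obeys $D[Q]\ge D_*$, with $D_*$ given by Eq. (1). Equality holds for the spectrum (12) and for no other.*

As a remark, $u$ is proportional to the squared modulus of the Jost function of the potential $g/t^2$ cut off at $t=1$. Equation (18) reads $I=(\pi/8)\int_1^\infty(g/t^2)^2dt$, which has the form of the sum rules of Ref. [14].

### 3.6 A source that attains the bound

One may worry that $Q_*$ obeys Eq. (4) but cannot be generated dynamically. Let us show that it can, taking a radiation-dominated Universe and $p>0$.

Let $\nu_0$ and the three components of $\boldsymbol\nu$ be independent Gaussian white noises of unit power, given at $\eta=0$. We set
$$
\mathcal R(\eta,{\bf k})=\sqrt A\;T(k)\,k^{-p/2}\left[S'(kb)\,\nu_0({\bf k})+iS(kb)\,\hat{\bf k}\cdot\boldsymbol\nu({\bf k})\right],
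$$
with $T=\sin(kr_s)/(kr_s)$, $r_s=\eta/\sqrt3$ and $b=\eta-r_s$. The spectrum of this field is $Q_*$ at every moment of time.

The coefficients of the noises are entire in ${\bf k}$ and bounded by a polynomial times $e^{\eta|{\rm Im}\,{\bf k}|}$. So, $\mathcal R$ at a given point depends only on the noise within its past light cone.

At radiation domination, Eq. (3) becomes $\mathcal R=\psi+\eta\psi'/2$. It is solved by
$$
h_{ij}=-2\psi\,\delta_{ij}\;,\qquad \psi=\frac2{\eta^2}\int_0^\eta d\eta'\,\eta'\,\mathcal R(\eta')\;,
$$
and this metric perturbation is causal too.

We evolve the initially unperturbed fluid in this metric. We then define the stress tensor of the source as the difference between the one required by the linearized Einstein equations and that of the fluid. It is causal, and it is conserved by the Bianchi identity. Like the source of Ref. [6], it solves the field equations but is not derived from a microscopic theory.

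## 4 Finite range of wavenumbers

### 4.1 Long waves alone prove nothing

Observations cover a finite range $k\le K$. Without any restriction on shorter waves, the bound disappears.

Indeed, by the Weierstrass theorem we can choose an even polynomial $\Pi(k)$ arbitrarily close to $[\max(k,k_0)]^{-p/2}$ on $[0,K]$. The spectrum $Q=AT^2\Pi^2$ is causal. Its $D_K$ is arbitrarily close to
$$
\frac1{4\pi^2}\int_0^{k_0}dk\,k^2\,\phi\big((k/k_0)^p\big)=O(k_0^3)\;,
$$
which can be made as small as we wish.

Such spectra are enormous outside the observed range. So, any argument based on finitely many scales must limit the unobserved power. We now show that a very weak limit suffices.

### 4.2 The bound survives

Let $X=Kb\ge e$, and let the line ${\rm Re}\,x=X$ avoid the discs around the zeros of $T$. We assume that Eq. (9) holds outside the discs, with given $M\ge1$ and $N\ge2$. Every causal spectrum obeys this condition for some $M$ and $N$. In this section, the constants $C$ depend only on $p$ and $N$.

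We may assume that $D_K$ is finite. Then $q$ has no poles at $0\le{\rm Re}\,x\le X$, by the argument of Section 3.1. We define
$$
n=\left\lceil\tfrac12\ln\left(MX^{N+p+2}\right)\right\rceil,\qquad
\epsilon=\frac{en}{X}\;,\qquad\lambda=1+\epsilon\;,
$$
$$
m(x)=\left[\frac{\sin(\epsilon x/n)}{\epsilon x/n}\right]^{2n},\qquad
\omega(x)=m(x)\,w(\lambda x)\;.
$$
We take $\epsilon\le1$, since otherwise the bound derived below is trivial. On the real axis, $0\le m\le1$, $1-m\le\epsilon^2x^2$ and $\omega<1$. In the complex plane,
$$
|m(x)|\le e^{-2n}\,(X/|x|)^{2n}\,e^{2\epsilon|{\rm Im}\,x|}\;.
$$

Let us integrate $x^{p+2}G(\lambda x)\,m(x)\,q(x)$ around the half-strip $0\le{\rm Re}\,x\le X$, ${\rm Im}\,x\ge0$. The imaginary axis again does not contribute to the real part. On the line ${\rm Re}\,x=X$, and also at large ${\rm Im}\,x$, the exponential factors cancel. Since $2n\ge N+p+2$, the integrand there is at most
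$$
CM\,e^{-2n}X^{N+p}\,(X/|x|)^2\;.
$$
Therefore,
$$
\left|\int_0^X dx\,x^2\,\omega\,v\right|\le CM\,e^{-2n}X^{N+p+1}\le\frac CX\;.
\tag{19}
$$
The same estimate holds with $u$ in place of $v$.

Next, let $u_\lambda(x)=u(\lambda x)$. Concavity of the logarithm and the relation $wu=u-1$ give
$$
\ln(1-\omega)\ge-m\ln u_\lambda
=m\,\phi(u_\lambda)-\omega u-\omega\,(u_\lambda-u)\;.
$$
We multiply by $x^2$, integrate from 0 to $X$, and treat the three terms in turn.

- The first term gives $I+O(\epsilon)$. This follows from $x^2\phi(u_\lambda)\le C/x^2$ at $x\ge1$, from $1-m\le\min(1,\epsilon^2x^2)$, and from $1/X\le\epsilon$.
- The second term is $O(1/X)$, by Eq. (19).
- The third term is $O(\epsilon\ln X)$. At $x\ge1$ we have $x^2|\omega|\le C$, and $|u_\lambda-u|\le C\epsilon/x$ because $u'=O(x^{-2})$. At $x\le1$ we have $|u_\lambda-u|\le C\epsilon x^p$ and $|\omega|\le C(1+x^{-p})$, so this region gives $O(\epsilon)$.

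Thus,
$$
\int_0^Xdx\,x^2\ln(1-\omega)\ge I-C\epsilon\ln X\;.
\tag{20}
$$

Finally, $\phi\big((1-\omega)v\big)\ge0$ means that $\phi(v)\ge\ln(1-\omega)+\omega v$. Combining this with Eqs. (19) and (20), we obtain
$$
D_K[Q]\ge D_*-\Delta\;,\qquad
\Delta=\frac{C}{b^3}\,\frac{\ln(MKb)\,\ln(Kb)}{Kb}\;.
\tag{21}
$$

Since $D_K[Q_*]\le D_*$, *the sharp constant is recovered as $Kb$ grows, and the unobserved power enters only through a logarithm.* As an example, take $T=1$. If the variance of $t_{ij}$ is at most of order 1, the observed amplitude of perturbations gives $M\lesssim10^9$.

The bound (21) also holds in the limit of small instrumental noise. Noise adds the same spectrum to $Q$ and to $W$. At fixed $M$ and $N$, Montel's theorem shows that any sequence of admissible spectra has a subsequence converging uniformly on $[0,K]$ to an admissible one. Fatou's lemma then gives Eq. (21) as the noise tends to zero.

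### 4.3 One test for all causal models

The function $\omega$ tells us what to measure. Consider the statistic
$$
Y=\frac12\sum_{0<k\le K}\omega(kb)\,\frac{|\zeta_{\bf k}|^2}{W(k)}\;,
$$
where the modes are normalized so that $\langle|\zeta_{\bf k}|^2\rangle$ is the power spectrum.

Take any causal model with given $M$ and $N$ that reproduces the zeros of $T$ in the observed range. This condition is empty for $T=1$, and models that violate it have $D_K=\infty$. According to Eq. (19), the mean of $Y/V$ at large $V$ is at most $C/(Xb^3)$ in magnitude, whatever the statistics.

Let us choose a threshold $\tau$ above this value and accept causality if $Y\ge-\tau V$. As $V\to\infty$, this rule accepts every such model in which $Y/V$ is self-averaging, in particular every Gaussian one.

In the target model, on the other hand,
$$
\langle e^Y\rangle=\exp\Big[-\frac12\sum_{0<k\le K}\ln(1-\omega)\Big]\;.
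$$
Markov's inequality and Eq. (20) give
$$
{\rm Prob}\,(Y\ge-\tau V)\le\exp\left[-V(D_*-\Delta-\tau)+o(V)\right].
\tag{22}
$$
Both $\Delta$ and $\tau$ can be made small by increasing $K$.

No test can have an exponent larger than $D_*$. Indeed, a valid test must accept the Gaussian model $Q_*$. In that model the log-likelihood ratio is a sum of independent terms and concentrates at $VD_K[Q_*]\le VD_*$. The converse part of Stein's lemma [17] then shows that the test accepts the target with probability at least $e^{-VD_*-o(V)}$.

So, *$D_*$ is the optimal rate at which the chance of mistaking primordial perturbations for causally generated ones decreases with volume.*

## 5 Discussion

### 5.1 Was the hot epoch the first?

For a flat spectrum, $n_s=1$, our result takes the simple form
$$
\frac{4\pi}{3}(\eta-r_s)^3\,D_*=\frac{25}{128}\;.
$$
For $n_s\approx0.97$, the right-hand side is about $0.20$. A few comments are useful here.

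First, imitating the acoustic pattern multiplies the minimum mismatch by $(1-r_s/\eta)^{-3}$. At radiation domination this factor is $(1-1/\sqrt3)^{-3}\approx13$. To illustrate the scale at recombination, we use $T=\cos kr_s$ with $\eta\approx280$ Mpc and $r_s\approx145$ Mpc. Then $D_*\approx20\ {\rm Gpc}^{-3}$, compared with about $2\ {\rm Gpc}^{-3}$ for the power law alone.

Second, the structure (2) matters. It encodes the constraints responsible for the $k^4$ law [2]. If one assumes only that $\nabla^2\mathcal R$ is a local scalar, our result still applies, now with $p=-n_s$. For $n_s=1$, the bound is then weaker by a factor of 225.

Third, our bound concerns the three-dimensional field at one moment of time. We have not solved the corresponding problem for its projection on the sky. Nor have we included neutrino free streaming, baryon loading or diffusion damping in $T$. The gain from the acoustic pattern relies on its exact zeros, and we control noise only in the limit where it is small. The numbers above therefore describe an ideal measurement and are not significance levels for existing data.

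### 5.2 Gravity waves

The total tensor spectrum is obtained by contracting the spectrum of $h_{ij}$ with the transverse traceless projector. This projector is an even polynomial in $\hat{\bf k}$, so the direction average is again a causal spectrum in the sense of Eq. (4).

For primordial gravity waves in a perfect radiation fluid, $T=\sin(k\eta)/(k\eta)$. The role of $r_s$ is now played by $\eta$ itself. If $D$ were finite, the argument of Section 3.1 would make $Q/T^2$ entire and polynomially bounded, and hence a polynomial. For $p>0$, the ratio $Q/W$ would then either vanish identically or grow without bound. In both cases $D$ diverges, which is a contradiction.

Thus, *no causal source imitates nearly flat primordial gravity waves at all wavenumbers with finite relative entropy per unit volume.* Scalar perturbations can be imitated at finite cost because sound is slower than light.

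### 5.3 How long was the pre-hot epoch?

Suppose that the perturbations were generated causally during a pre-hot epoch of conformal duration $\Delta\eta$. We apply our result at the end of that epoch, with $T=1$ and $\eta=\Delta\eta$. For a volume $V=4\pi L^3/3$ with $L\gg\Delta\eta$, it gives
$$
VD_*=\frac{(4-n_s)^2(6-n_s)^2}{1152}\left(\frac L{\Delta\eta}\right)^3\approx0.20\left(\frac{L}{\Delta\eta}\right)^3.
$$

An ideal measurement of the primordial field can reach this exponent. No observation derived from that field can exceed it against the model $Q_*$, since processing the data cannot increase relative entropy. Boundary effects, which we have not calculated, become important when $\Delta\eta$ is comparable to $L$.

*Question.* Ignoring boundary effects, show that the exponent drops to about 13 at $\Delta\eta=L/4$.

## 6 Conclusion

Causality does not forbid superhorizon modes or acoustic peaks, but it limits the accuracy with which the two can be reproduced. We have found that limit exactly, together with the unique spectrum that attains it, a causal source for this spectrum, and a test with asymptotically optimal exponent. The argument that the hot epoch was not the first thereby becomes a sharp inequality, valid for all causal sources at once. Extending it to the polarized sky with realistic transfer functions remains an open problem.
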